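\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cN}{\mathcal N}
\newcommand{\nov}[2]{\widehat{#1}^{#2}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\title[Novikov cohomology and co-Abelian subgroups]{Novikov cohomology and the cohomological dimension of co-Abelian subgroups}
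\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group of type $\FP$ and let $G/N\cong\Z^d$. For $d=1$, Fisher showed that Novikov cohomology determines $\cd(N)$. We prove such a theorem for every $d$: the dimension of $N$ is computed by the cohomology of $G$ with coefficients in a complex of Novikov rings, indexed by any triangulation of the character sphere. The theorem also covers real characters. It implies that $\cd(N)=\cd(G)-d$ forces the whole sphere to lie in the $\Sigma^*$-invariant, and that $\cd(N)<\cd(G)$ as soon as $0$ is in the convex hull of the part of the sphere that does. We also show that for $d\geq2$ the $\Sigma^*$-invariants alone do not determine $\cd(N)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group and let $N$ be a normal subgroup with $G/N\cong\Z^d$, where $d\geq1$. Up to positive scaling, the non-zero characters $\chi\colon G\to\R$ that kill $N$ form a $(d-1)$-sphere $S(G,N)$. By work of Bieri--Neumann--Strebel \cite{BNS}, Bieri--Renz \cite{BR} and Sikorav \cite{Sik}, the finiteness properties of $N$ can be tested one point of this sphere at a time. The test at $\chi$ is the vanishing of low-degree homology with coefficients in the Novikov ring $\nov{\Z[G]}{\chi}$.

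Fisher discovered that high-degree Novikov cohomology is related to the dimension of $N$. Suppose that $G$ is of type $\FP$ with $\cd(G)=n$, so that $n-d\leq\cd(N)\leq n$. Following \cite{Fis25}, put
\[
\Sigma^*_m(G)=\{\chi\neq0 : \Ho^i(G;\nov{\Z[G]}{\chi})=0\text{ for all }i>n-m\}.
\]
These sets are open \cite[Proposition 4.2]{Fis25} and decrease with $m$.

\begin{thm}[Fisher, {\cite[Corollary B and Theorem E]{Fis25}}]\label{thm:Fisher}
Let $G$ be of type $\FP$ with $\cd(G)=n$, and let $G/N\cong\Z^d$.
\begin{enumerate}
\item If $d=1$, then $\cd(N)=n-1$ if and only if $S(G,N)\subseteq\Sigma_1^*(G)$.
\item If $S(G,N)\subseteq\Sigma_d^*(G)$, then $\cd(N)=n-d$.
\end{enumerate}
\end{thm}

The converse of (2) is false \cite[Example 4.17]{Fis25}. Another sufficient condition is that $\pm\chi\in\Sigma_1^*(G)$ implies $\cd(\ker\chi)<n$ for every real character \cite[Theorem 3.5]{Fis24}. Fisher and Klinge extended this to nilpotent quotients \cite{FK}. Fisher and S\'anchez-Peralta related the dimension of kernels of maps to poly-$\Z$ groups to $L^2$-Betti numbers \cite{FS}, and Fisher and Linton studied homological dimension and HNN splittings through Novikov cohomology \cite{FL}. As far as we know, no Novikov-theoretic characterisation of $\cd(N)$ has been given for $d\geq2$.

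We obtain one by gluing the Novikov rings together. Let $\Delta$ be a triangulation of $S(G,N)$ by spherical simplices. To a simplex $\sigma$ attach the ring $\nov{\Z[G]}{\sigma}=\bigcap_{\chi\in\sigma}\nov{\Z[G]}{\chi}$. The simplicial boundary maps make
\[
\cN_\Delta=\Big\{\bigoplus_{\dim\sigma=d-1}\nov{\Z[G]}{\sigma}\longrightarrow\cdots\longrightarrow\bigoplus_{\dim\sigma=0}\nov{\Z[G]}{\sigma}\Big\}
\]
a chain complex, which we call the \emph{Novikov complex} of $\Delta$. We write $\Ho^i(G;\cN_\Delta)$ for the hypercohomology of $G$ with these coefficients.

\begin{thmx}\label{A}
Let $G$ be of type $\FP$ with $\cd(G)=n$, let $G/N\cong\Z^d$, and let $\Delta$ be any triangulation of $S(G,N)$. For $0\leq k\leq d$, the following are equivalent:
\begin{enumerate}
\item $\cd(N)\leq n-k$;
\item $\Ho^i(G;\cN_\Delta)=0$ for all $i>n-k$.
\end{enumerate}
\end{thmx}

For $d=1$ we have $\cN_\Delta=\nov{\Z[G]}{\chi}\oplus\nov{\Z[G]}{-\chi}$, and this is Theorem~\ref{thm:Fisher}(1). For $k=1$ and any $d$, it says that $\cd(N)<n$ exactly when the boundary map
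\[
\bigoplus_{\text{edges }e}\Ho^n(G;\nov{\Z[G]}{e})\longrightarrow\bigoplus_{\text{vertices }\chi}\Ho^n(G;\nov{\Z[G]}{\chi})
\]
is onto. The general statement, Theorem~\ref{thm:main}, holds for chain complexes over arbitrary rings and contains \cite[Theorem A]{Fis25}. It also applies to maps $G\to\R^d$ with non-discrete image, if the kernel is replaced by the preimage of a ball. In particular, integrality can be dropped from Theorem~\ref{thm:Fisher}(1).

\begin{corx}\label{B}
Let $G$ be of type $\FP$ with $\cd(G)=n$, and let $\chi\colon G\to\R$ be any non-zero character. The top degree in which $\chi^{-1}([-1,1])$ has non-zero integral coarse cohomology is $n-1$ if $\pm\chi\in\Sigma_1^*(G)$, and is $n$ otherwise.
\end{corx}

Coarse cohomology of such sets was first related to Novikov cohomology by Heim and Thomas \cite{HT}, who work with quasimorphisms.

The proof of Theorem~\ref{A} begins by showing that $\cN_\Delta$, together with $\Z[G]$, resolves the module coinduced from $\Z[N]$. For $d=1$ this is the short exact sequence of Jaikin-Zapirain used in \cite[Observation 3.2]{Fis25}. Novikov rings attached to the cones of a fan were used by H\"uttemann and Quinn to detect finite domination \cite{HQ}, and a related resolution over commutative Laurent rings is used by Ruba and Yang \cite{RY}. For $k<d$ the theorem follows quickly from the resolution. The case $k=d$ needs more. Fisher's proof for $d=1$ uses that non-zero modules over a Novikov ring are uncountable, but for $d\geq2$ the relevant cohomology group has no evident structure of such a module. We show instead that it is a quotient of the coinvariants of an auxiliary action of $G/N$, and that these coinvariants vanish.

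Theorem~\ref{A} gives a sufficient and a necessary condition in terms of the $\Sigma^*$-invariants themselves.

\begin{thmx}\label{C}
Let $G$ be of type $\FP$ with $\cd(G)=n$, and let $G/N\cong\Z^d$.
\begin{enumerate}
\item Let $k\leq d$. If $S(G,N)$ has a triangulation whose $j$-simplices lie in $\Sigma^*_{k-j}(G)$ for all $0\leq j<k$, then $\cd(N)\leq n-k$.
\item If $\cd(N)=n-d$, then $S(G,N)\subseteq\Sigma_1^*(G)$.
\end{enumerate}
\end{thmx}

Thus in Theorem~\ref{thm:Fisher}(2) only finitely many characters need to lie in $\Sigma_d^*(G)$, provided that the rest satisfy weaker conditions. Call the rank of the group $\chi(G)$ the \emph{rank} of $\chi$.

\begin{corx}\label{D}
Let $G$ and $N$ be as in Theorem~\ref{C}.
\begin{enumerate}
\item If $0$ is in the convex hull of $S(G,N)\cap\Sigma_1^*(G)$, then $\cd(N)<n$. If moreover $n=2$, then $N$ is free.
\item If every $\chi\in S(G,N)$ of rank $r$ lies in $\Sigma_r^*(G)$, for each $r$, then $\cd(N)=n-d$.
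\end{enumerate}
\end{corx}

Part (1) applies to groups in which $\Sigma_1^*(G)$ contains no antipodal pair. This yields a two-dimensional group that has free commutator subgroup and is not free-by-cyclic (Example~\ref{ex:hexagon}). Part (2) strengthens \cite[Corollary F]{Fis25} on Poincar\'e-duality groups (Corollary~\ref{cor:PD}).

By analogy with the Bieri--Neumann--Strebel theorem, one would most like to read off $\cd(N)$ from the sets $\Sigma_m^*(G)$, without the gluing data in Theorem~\ref{A}. This is impossible for every $d\geq2$.

\begin{thmx}\label{E}
Let $d\geq2$ and $0\leq k\leq d-1$. There is a group $G$ of type $\mathrm F$ with $G/[G,G]\cong\Z^d$ and $\cd(G)=2d$, such that $\Sigma_m^*(G)=\varnothing$ for all $m\geq1$ and $\cd([G,G])=2d-k$.
\end{thmx}

So every value allowed by Theorem~\ref{C}(2) occurs. We also prove that Theorem~\ref{C}(1) is the best possible criterion of its kind when $k=1$ or $d\leq2$ (Corollary~\ref{cor:optimal}). We do not determine the best such criterion when $k\geq2$ and $d\geq3$.

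\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:complex} constructs the Novikov complex and proves Theorem~\ref{A} and Corollary~\ref{B}. Theorem~\ref{C} and its corollaries are proved in Section~\ref{sec:sigma}. Section~\ref{sec:examples} contains the proof of Theorem~\ref{E} and the other examples.

\section{Homological algebra preliminaries}\label{sec:prelim}

\begin{conv}
Throughout, $R$ is a non-zero associative unital ring, and modules are left modules unless we say otherwise. We let $C_\bullet$ be a chain complex of projective $R[G]$-modules with $C_i=0$ for $i>n$, and put $D=\Ho^n(C_\bullet;R[G])$, a right $R[G]$-module. We fix a homomorphism $\phi\colon G\to\R^d$, with $d\geq1$, whose image $Q$ spans $\R^d$.
\end{conv}

Here $\Ho^i(C_\bullet;L)$ is the cohomology of $\Hom_{R[G]}(C_\bullet,L)$, and $\cd(C_\bullet)$ is the supremum of the $i$ for which it is non-zero for some $L$. For a bounded chain complex $L_\bullet$, let $\Ho^i(C_\bullet;L_\bullet)$ be the cohomology of the total complex
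\[
T^i=\bigoplus_j\Hom_{R[G]}(C_{i+j},L_j).
\]
This is invariant under quasi-isomorphisms of bounded complexes $L_\bullet$, and takes short exact sequences to long exact sequences. It vanishes in degree $i$ if $\Ho^{i+j}(C_\bullet;L_j)=0$ for all $j$. The following facts are standard.

\begin{lem}\label{lem:base}\leavevmode
\begin{enumerate}
\item If $C_n$ is finitely generated, then so is $D$, and $\Ho^n(C_\bullet;L)\cong D\otimes_{R[G]}L$ naturally in $L$.
\item Suppose that all $C_p$ are finitely generated. Let $R[G]\to\Lambda$ be a ring homomorphism with $\Ho^p(C_\bullet;\Lambda)=0$ for all $p>i$. Then $\Ho^i(C_\bullet;\Lambda)$ is a finitely generated right $\Lambda$-module, and $\Ho^i(C_\bullet;L)\cong\Ho^i(C_\bullet;\Lambda)\otimes_\Lambda L$ for every $\Lambda$-module $L$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), $D$ is a quotient of $\Hom_{R[G]}(C_n,R[G])$, and $\Ho^n(C_\bullet;-)$ is right exact and commutes with direct sums. In (2), $K^\bullet=\Hom_{R[G]}(C_\bullet,\Lambda)$ is a complex of finitely generated projective right modules, and $\Hom_{R[G]}(C_\bullet,L)=K^\bullet\otimes_\Lambda L$. It is bounded above and exact above degree $i$, so it splits there. Hence its $i$-cocycles form a direct summand of $K^i$ whose formation commutes with $-\otimes_\Lambda L$.
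\end{proof}

Let $S\subseteq\R^d$ be the unit sphere. We identify $v\in S$ with the character $\chi=\langle v,\phi(-)\rangle$, and also write $\chi(p)=\langle v,p\rangle$ for $p\in\R^d$. If $Q=\Z^d$ and $N=\ker\phi$, then $S=S(G,N)$.

Let $M$ be a free $R$-module. Formal series $\sum_{g\in G}m_gg$ with $m_g\in M$ form an $R[G]$-module under left multiplication. We use three submodules:
\begin{itemize}
\item $M[G]$ consists of the series with finite support;
\item $\nov{M[G]}{\chi}$, for $\chi\in S$, consists of the series whose support has finite intersection with $\{g:\chi(g)\leq t\}$ for all $t$;
\item $\Pi(M)$ consists of the series whose support has finite intersection with $A_t=\{g:|\phi(g)|\leq t\}$ for all $t$.
\end{itemize}
Thus $M[G]\subseteq\nov{M[G]}{\chi}\subseteq\Pi(M)$, and $\nov{R[G]}{\chi}$ is the Novikov ring.

\begin{defn}
Let $\cd_\phi(C_\bullet)$ be the supremum of the integers $i$ such that $\Ho^i(C_\bullet;\Pi(M))\neq0$ for some free $R$-module $M$.
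\end{defn}

Recall that Roe's \emph{coarse cohomology} of a subset $A$ of a finitely generated group, with the word metric, is computed by the functions $A^{q+1}\to M$ that are non-zero on only finitely many tuples of diameter at most $t$, for each $t$ \cite{Roe}. Part (2) below is a simple instance of the coarse Shapiro lemma \cite[Theorem B]{HT}.

\begin{lem}\label{lem:Pi}\leavevmode
\begin{enumerate}
\item If $Q$ is discrete and $N=\ker\phi$, then $\cd_\phi(C_\bullet)=\cd(\res^G_NC_\bullet)$.
\item If $G$ is finitely generated, then $\Ho^*(G;\Pi(M))$ is the coarse cohomology of $A_1$ with coefficients in $M$.
\item Suppose that $R$, $G$ and all $C_p$ are countable. If $\Ho^i(C_\bullet;\Pi(R))=0$, then $\Ho^i(C_\bullet;\Pi(M))=0$ for all free $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Here $\Pi(M)$ consists of the series with finite support in each coset of $N$, so it is coinduced from $M[N]$. By Shapiro's Lemma, $\Ho^i(C_\bullet;\Pi(M))\cong\Ho^i(\res_N^GC_\bullet;M[N])$. Every free $R[N]$-module has the form $M[N]$. As $C_\bullet$ is bounded above, dimension shifting shows that free modules detect its cohomological dimension.

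(2) An equivariant cochain $G^{q+1}\to\Pi(M)$ is determined by its coefficient at $1$. The functions $G^{q+1}\to M$ that arise are those which, for each $t$, are non-zero on only finitely many tuples in $A_t$ of diameter at most $t$. The set $\phi(A_t)$ is covered by finitely many unit balls centred in $Q$, so $A_t$ lies within bounded distance of $A_1$. A nearest-point retraction $\nu\colon G\to A_1$ therefore moves the points of each $A_t$ a bounded distance. It follows that restriction to $A_1$, pullback along $\nu$, and the usual prism homotopy between $\nu$ and the identity all preserve the finiteness conditions. So restriction is a homotopy equivalence.

(3) The subgroups of series vanishing on $A_t$ make $\Pi(R)$ a Polish group, namely a countable product of countable discrete groups. With the topology of pointwise convergence, $K^\bullet=\Hom_{R[G]}(C_\bullet,\Pi(R))$ is a complex of Polish groups and continuous maps. After choosing a basis of $M$, a cochain with values in $\Pi(M)$ is a family $(z_\iota)$ in $K^\bullet$ that tends to $0$, in the sense that each neighbourhood of $0$ contains all but finitely many $z_\iota$. By hypothesis $K^{i-1}$ maps onto the closed subgroup of $i$-cocycles. A continuous surjective homomorphism of Polish groups is open \cite[Theorem 1.2.6]{BK}. Hence a family of $i$-cocycles tending to $0$ has a family of primitives tending to $0$.
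\end{proof}

\section{The Novikov complex}\label{sec:complex}

A \emph{spherical simplex} is the intersection of $S$ with the cone spanned by linearly independent points of $S$, its vertices. All triangulations of $S$ are by finitely many spherical simplices. For a spherical simplex $\sigma$, put
\[
\nov{M[G]}{\sigma}=\bigcap_{\chi\in\sigma}\nov{M[G]}{\chi}.
\]
It is enough to intersect over the vertices of $\sigma$. The set $\nov{R[G]}{\sigma}$ is a ring, and $\nov{M[G]}{\sigma}$ is a module over it.

\begin{defn}
Fix a triangulation $\Delta$ of $S$ and orient its simplices. The \emph{Novikov complex} $\cN_\bullet(M)$ has $\cN_j(M)=\bigoplus_{\dim\sigma=j}\nov{M[G]}{\sigma}$. Its boundary maps are the inclusions $\nov{M[G]}{\sigma}\subseteq\nov{M[G]}{\tau}$, for $\tau$ a facet of $\sigma$, with the usual signs.
\end{defn}

The fundamental cycle of $\Delta$ gives a map $M[G]\to\cN_{d-1}(M)$, and summing over the vertices gives a map $\cN_0(M)\to\Pi(M)$. As in the computation of the cohomology of toric varieties, exactness comes from the contractibility of hemispheres.

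\begin{prop}\label{prop:exact}
The following sequence of $R[G]$-modules is exact:
\[
0\longrightarrow M[G]\longrightarrow\cN_{d-1}(M)\longrightarrow\cdots\longrightarrow\cN_0(M)\longrightarrow\Pi(M)\longrightarrow0.
\]
\end{prop}
\begin{proof}
There is $\varepsilon>0$ such that every $p\in\R^d$ has $\chi(p)\geq\varepsilon|p|$ for some vertex $\chi$. Assigning each $g$ to such a vertex for $p=\phi(g)$ splits an element of $\Pi(M)$ into a sum of Novikov series. So the last map is onto.

For $u\in\R^d\smallsetminus\{0\}$, let $\Delta_u$ be the full subcomplex on the vertices with $\chi(u)>0$. The open hemisphere $\{\chi:\chi(u)>0\}$ deformation retracts onto $\Delta_u$, by shrinking the coordinates of the other vertices to zero in each simplex. Hence $\Delta_u$ is contractible.

For each set $J$ of vertices, the polyhedron $\{p:\chi(p)\leq1\text{ for all }\chi\in J\}$ is the sum of a polytope and the cone $\{u:\chi(u)\leq0\text{ for all }\chi\in J\}$. Choose $\kappa\geq1$ bounding the norm on all these polytopes. Given $g\in G$ and $t>0$, take $J=\{\chi:\chi(g)\leq t\}$ and rescale by $t$. We obtain $u$ with $|\phi(g)-u|\leq\kappa t$ and $\chi(u)\leq0$ for all $\chi\in J$. So every vertex $\chi$ satisfies
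\begin{equation}\label{eq:sandwich}
\chi(g)>\kappa t\quad\Longrightarrow\quad\chi(u)>0\quad\Longrightarrow\quad\chi(g)>t.
\end{equation}

An element of $\cN_j(M)$ is a family $(c_g)_{g\in G}$ of simplicial $j$-chains with coefficients in $M$, subject to one condition. For $c_g\neq0$, let $t_g$ be the least value of $\chi(g)$ over the vertices $\chi$ of the simplices in $c_g$. The condition is that, for each $t$, only finitely many $g$ have $c_g\neq0$ and $t_g\leq t$.

Suppose that $(c_g)$ maps to zero, so that each $c_g$ is a reduced cycle. If $c_g\neq0$ and $t_g>0$, apply \eqref{eq:sandwich} with $t=t_g/2\kappa$. Then $u\neq0$ and $c_g$ lies in $\Delta_u$. Hence $c_g=\partial b_g$ for a chain $b_g$ all of whose vertices satisfy $\chi(g)>t_g/2\kappa$. Only finitely many non-zero $c_g$ remain. If $j<d-1$, they bound in the sphere $\Delta$, and we obtain a preimage $(b_g)\in\cN_{j+1}(M)$. If $j=d-1$, then all the $b_g$ found above are zero. So only finitely many $c_g$ are non-zero, and each is a multiple of the fundamental cycle. Thus $(c_g)$ comes from a unique element of $M[G]$.
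\end{proof}

The complex $\cN_\bullet(M)$ therefore contains $M[G]$ in degree $d-1$, with quotient quasi-isomorphic to $\Pi(M)$. This gives exact sequences, natural in $M$,
\begin{multline}\label{eq:LES}
\Ho^{i-1}(C_\bullet;\Pi(M))\xrightarrow{\ \delta_M\ }\Ho^{i+d-1}(C_\bullet;M[G])\longrightarrow\Ho^i(C_\bullet;\cN_\bullet(M))\\
\longrightarrow\Ho^i(C_\bullet;\Pi(M))\longrightarrow\Ho^{i+d}(C_\bullet;M[G]).
\end{multline}

The next proposition is the main step.

\begin{prop}\label{prop:key}
Suppose that $C_n$ is finitely generated and $\cd_\phi(C_\bullet)\leq n-d$. Then $\delta_M\colon\Ho^{n-d}(C_\bullet;\Pi(M))\to\Ho^n(C_\bullet;M[G])$ is onto for every free $R$-module $M$.
\end{prop}
\begin{proof}
Put $m=n-d+1$. By \eqref{eq:LES}, $\Ho^i(C_\bullet;\cN_\bullet(M))=0$ for $i>m$, and $\Ho^m(C_\bullet;\cN_\bullet(M))$ is the cokernel of $\delta_M$.

Let $D'\subseteq D$ be the image of $\delta_R$. It is a right $R[G]$-submodule, because for $M=R$ the sequence in Proposition~\ref{prop:exact} consists of bimodules. A basis of $M$ identifies $\Ho^n(C_\bullet;M[G])$ with a direct sum of copies of $D$, by Lemma~\ref{lem:base}(1). Naturality under the coordinate inclusions and projections shows that the image of $\delta_M$ is the corresponding sum of copies of $D'$. So it suffices to prove that $D/D'=0$.

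Let $M$ have basis $\{e_p:p\in Q\}$. Then
\[
\Ho^m(C_\bullet;\cN_\bullet(M))\cong\bigoplus_{p\in Q}e_p(D/D').
\]
Choose a set-theoretic section $s\colon Q\to G$ of $\phi$, and for $a\in Q$ define
\[
a\cdot(e_pg)=e_{p+a}\,g\,s(p)^{-1}s(p+a).
\]
This is an action of $Q$ by permutations of the $R$-basis $\{e_pg\}$ of $M[G]$. It commutes with left multiplication by $R[G]$, and it adds $a$ to $\phi(g)$. Hence it extends to an action on the whole sequence in Proposition~\ref{prop:exact}. The map
\begin{equation}\label{eq:coinv}
\bigoplus_{p\in Q}e_p(D/D')\longrightarrow D/D',\qquad e_px\longmapsto x\,s(p)^{-1},
\end{equation}
is surjective and $Q$-invariant. We finish by showing that its domain has no non-zero $Q$-coinvariants.

Let $\sigma$ be a simplex of $\Delta$. Since $Q$ contains a lattice of $\R^d$, some $a\in Q$ has $\chi(a)>0$ for all vertices $\chi$ of $\sigma$. The geometric series in $a$ converges on $\nov{M[G]}{\sigma}$. So $1-a\in\Z[Q]$ acts invertibly on this module, and hence on each $L=\Hom_{R[G]}(C_i,\nov{M[G]}{\sigma})$. As $Q$ is Abelian, $1-a$ acts on $\Ho_*(Q;L)$ both invertibly and as zero. Thus $\Ho_*(Q;L)=0$.

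Each term of the total complex $T^\bullet$ computing $\Ho^*(C_\bullet;\cN_\bullet(M))$ is a finite sum of such modules $L$, so $\Ho_*(Q;T^i)=0$. If $Z^m$ denotes the $m$-cocycles, the sequence
\[
0\longrightarrow Z^m\longrightarrow T^m\longrightarrow T^{m+1}\longrightarrow\cdots\longrightarrow T^n\longrightarrow0
\]
is exact. Therefore $\Ho_*(Q;Z^m)=0$. In particular $Z^m$ has zero coinvariants, and so does its quotient $\Ho^m(C_\bullet;\cN_\bullet(M))$. By \eqref{eq:coinv}, $D/D'=0$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $C_n$ is finitely generated, and let $0\leq k\leq d$. The following are equivalent:
\begin{enumerate}
\item $\cd_\phi(C_\bullet)\leq n-k$;
\item $\Ho^i(C_\bullet;\cN_\bullet(M))=0$ for all $i>n-k$ and all free $R$-modules $M$.
\end{enumerate}
It is enough to take $M=R$ in \textnormal{(2)} if $d=1$, or if $R$, $G$ and all $C_p$ are countable. Moreover, if $D\neq0$, then $\cd_\phi(C_\bullet)\geq n-d$.
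\end{thm}
\begin{proof}
Let $i>n-k$. Then $i+d>n$, so the last term of \eqref{eq:LES} is zero. Hence (2) implies (1).

Assume (1). By \eqref{eq:LES}, $\Ho^i(C_\bullet;\cN_\bullet(M))$ is the cokernel of $\delta_M$ in $\Ho^{i+d-1}(C_\bullet;M[G])$. The latter group is zero unless $k=d$ and $i=n-d+1$. In that case the cokernel is zero by Proposition~\ref{prop:key}.

Suppose that (2) holds for $M=R$. In the countable case, \eqref{eq:LES} and Lemma~\ref{lem:Pi}(3) give (1). If $d=1$, only the degree $i=n$ is in question. Since $\nov{M[G]}{\pm\chi}$ is a module over $\nov{R[G]}{\pm\chi}$, Lemma~\ref{lem:base}(1) gives (2) for all $M$.

Finally, if $\cd_\phi(C_\bullet)<n-d$, then Proposition~\ref{prop:key} makes $D$ a quotient of $\Ho^{n-d}(C_\bullet;\Pi(R))=0$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{A} and Corollary~\ref{B})]
Let $R=\Z$, and let $C_\bullet$ be a length $n$ resolution of $\Z$ by finitely generated projectives. Everything is countable, and $D\neq0$ by Lemma~\ref{lem:base}(1). Theorem~\ref{A} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:Pi}(1). For Corollary~\ref{B} take $\phi=\chi$. By Lemma~\ref{lem:Pi}(2) and (3), the degree in question is $\cd_\phi(C_\bullet)$. This is $n-1$ or $n$, and Theorem~\ref{thm:main} decides which.
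\end{proof}

\section{The \texorpdfstring{$\Sigma^*$}{Sigma*}-invariants}\label{sec:sigma}

In this section all $C_p$ are finitely generated. Put
\[
\Sigma_m^*(C_\bullet)=\{\chi\in S:\Ho^i(C_\bullet;\nov{R[G]}{\chi})=0\text{ for all }i>n-m\}.
\]
To use Theorem~\ref{thm:main}, we must pass from the points of a simplex to the simplex itself. The support of a matrix is the union of the supports of its entries.

\begin{lem}\label{lem:trunc}
Let $R[G]\subseteq\Lambda\subseteq\nov{R[G]}{\chi}$ be rings, and let $X$ be a right $\Lambda$-module generated by the entries of a row $x=(x_1,\dots,x_r)$. Then $X\otimes_\Lambda\nov{R[G]}{\chi}=0$ if and only if $x=xE$ for some matrix $E$ over $\Lambda$ supported in $\{g:\chi(g)\geq1\}$.
\end{lem}
\begin{proof}
Given $E$, the matrix $\id-E$ is invertible over $\nov{R[G]}{\chi}$, so the tensor product vanishes. Conversely, if it vanishes, there are matrices $U$ over $\Lambda$ and $V$ over $\nov{R[G]}{\chi}$ with $xU=0$ and $UV=\id$. Truncate $V$ at a large height to get a matrix $\overline V$ over $R[G]$. Then $E=\id-U\overline V=U(V-\overline V)$ is as required.
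\end{proof}

The proof of the next lemma adapts the geometric argument of Bieri and Strebel \cite{BS}, with an orthant in place of a point.

\begin{lem}\label{lem:local}
Let $\sigma$ be a spherical simplex and let $\Lambda=\nov{R[G]}{\sigma}$. If $X$ is a finitely generated right $\Lambda$-module with $X\otimes_\Lambda\nov{R[G]}{\chi}=0$ for all $\chi\in\sigma$, then $X=0$.
\end{lem}
\begin{proof}
Let $\chi_0,\dots,\chi_j$ be the vertices of $\sigma$, and put $\pi=(\chi_0,\dots,\chi_j)\colon G\to\R^{j+1}$. Order $\R^{j+1}$ coordinatewise and write $\mathbf 1=(1,\dots,1)$. All but finitely many $g$ in the support of an element of $\Lambda$ satisfy $\pi(g)\geq\mathbf1$. Let $\rho(g)$ be the Euclidean distance from $\pi(g)$ to the orthant $[0,\infty)^{j+1}$. Fix a row $x$ of generators of $X$.

Let $\omega\geq0$ be a unit vector in $\R^{j+1}$. Lemma~\ref{lem:trunc}, applied to $\sum\omega_i\chi_i$, gives a matrix $E$ over $\Lambda$ with $x=xE$ and $\langle\omega,\pi(h)\rangle\geq1$ on its support. Let $\Phi$ consist of $\mathbf1$ and the finitely many values $\pi(h)\not\geq\mathbf1$ on this support. Every $h$ in the support has $\pi(h)\geq b$ for some $b\in\Phi$, and $\langle\omega,b\rangle\geq1$ for all $b\in\Phi$. By compactness, there are finitely many such pairs $(E,\Phi)$ with the following property: for every unit vector $\omega\geq0$, one of them has $\langle\omega,b\rangle\geq1/2$ for all $b\in\Phi$. Let $\ell$ bound the norm on all these sets $\Phi$, and put $t_0=\ell^2+1$.

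Suppose that $\rho(g)>t_0$. Define $w\geq0$ by $w_i=\max\{-\chi_i(g),0\}$, so that $|w|=\rho(g)$ and $\pi(g)\geq-w$. Choose $(E,\Phi)$ for $\omega=w/|w|$. If $h$ is in the support of $E$, then $\pi(hg)\geq b-w$ for some $b\in\Phi$. Hence
\begin{equation}\label{eq:push}
\rho(hg)^2\leq|b-w|^2\leq|w|^2-|w|+\ell^2\leq\rho(g)^2-1.
\end{equation}

Write an element of $X$ as $x\lambda$, where $\lambda$ is a column over $\Lambda$. Only finitely many monomial terms $\lambda'$ of $\lambda$ are supported where $\rho>t_0$. Replace each by $E\lambda'$, with $E$ chosen as above. This does not change $x\lambda$. By \eqref{eq:push}, after finitely many rounds $\lambda$ is supported where $\rho\leq t_0$.

Choose $g_0\in G$ with $\pi(g_0)\geq(t_0+1)\mathbf1$. By the previous paragraph, $xg_0^{-1}=xY$ for a matrix $Y$ over $\Lambda$ supported where $\rho\leq t_0$. Then $x=xYg_0$, and $Yg_0$ is supported where $\pi\geq\mathbf1$. So $\id-Yg_0$ is invertible over $\Lambda$, and $x=0$.
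\end{proof}

\begin{prop}\label{prop:simplex}
If a spherical simplex $\sigma$ lies in $\Sigma_m^*(C_\bullet)$, then $\Ho^i(C_\bullet;\nov{M[G]}{\sigma})=0$ for all $i>n-m$ and all free $R$-modules $M$.
\end{prop}
\begin{proof}
Let $\Lambda=\nov{R[G]}{\sigma}$ and $i>n-m$. By descending induction, assume that $\Ho^p(C_\bullet;\Lambda)=0$ for $p>i$. By Lemma~\ref{lem:base}(2), $X=\Ho^i(C_\bullet;\Lambda)$ is finitely generated, and $X\otimes_\Lambda\nov{R[G]}{\chi}\cong\Ho^i(C_\bullet;\nov{R[G]}{\chi})=0$ for all $\chi\in\sigma$. Lemma~\ref{lem:local} gives $X=0$. Lemma~\ref{lem:base}(2) then gives the statement for $\nov{M[G]}{\sigma}$.
\end{proof}

We can now prove Theorem~\ref{C} for complexes. The statement for groups follows by Lemma~\ref{lem:Pi}(1).

\begin{thm}\label{thm:pointwise}\leavevmode
\begin{enumerate}
\item Let $k\leq d$. If the $j$-simplices of $\Delta$ lie in $\Sigma_{k-j}^*(C_\bullet)$ for all $0\leq j<k$, then $\cd_\phi(C_\bullet)\leq n-k$.
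\item If $\cd_\phi(C_\bullet)\leq n-d$, then $\Sigma_1^*(C_\bullet)=S$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $i>n-k$. We have $\Ho^{i+j}(C_\bullet;\cN_j(M))=0$ for $j<k$ by Proposition~\ref{prop:simplex}, and for $j\geq k$ because $i+j>n$. Hence $\Ho^i(C_\bullet;\cN_\bullet(M))=0$, and Theorem~\ref{thm:main} applies.

(2) Let $\chi$ lie in a $(d-1)$-simplex $\sigma$ of $\Delta$. Projection to the summand $\nov{R[G]}{\sigma}\subseteq\nov{R[G]}{\chi}$ is a chain map from $\cN_\bullet(R)$ to $\nov{R[G]}{\chi}$, placed in degree $d-1$. On $R[G]$ it is the inclusion, up to sign. Therefore the map
\[
D\longrightarrow\Ho^n(C_\bullet;\nov{R[G]}{\chi})\cong D\otimes_{R[G]}\nov{R[G]}{\chi},\qquad x\longmapsto x\otimes1,
\]
factors through $\Ho^{n-d+1}(C_\bullet;\cN_\bullet(R))$, which is zero by Theorem~\ref{thm:main}. Its image generates the target, so the target is zero.
\end{proof}

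\begin{lem}\label{lem:hull}
If $U\subseteq S$ is open and $0$ is in its convex hull, then $S$ has a triangulation with all vertices in $U$.
\end{lem}
\begin{proof}
Write $0$ as a positive combination of points of $U$. Replace one of them by a nearby basis of $\R^d$, lying in $U$, of which it is a positive combination. Now $0$ is in the interior of the convex hull of a finite subset of $U$. After a small perturbation this hull is a simplicial polytope. Project its boundary radially to $S$.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{D})]
Part (1) follows from Lemma~\ref{lem:hull} and Theorem~\ref{C}(1) with $k=1$, since groups of cohomological dimension at most one are free \cite{Sta,Swa}.

For (2), note that a character of rank $r$ lies in an $r$-dimensional rational subspace of $\R^d$, and that there are countably many rational subspaces. Move any triangulation by a generic element of $\mathrm{GL}_d(\R)$. Then the linear span of each $j$-simplex meets every rational subspace of dimension at most $d-j-1$ only in $0$. All points of the simplex thus have rank at least $d-j$, and lie in $\Sigma_{d-j}^*(G)$. Apply Theorem~\ref{C}(1) with $k=d$.
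\end{proof}

Let $\Sigma^m(G)$ be the homological Bieri--Renz invariant, that is, the set of $\chi\neq0$ with $\Ho_i(G;\nov{\Z[G]}{\chi})=0$ for all $i\leq m$.

\begin{cor}\label{cor:PD}
Let $G$ be a Poincar\'e-duality group of dimension $n$, and let $G/N\cong\Z^d$.
\begin{enumerate}
\item If every $\chi\in S(G,N)$ of rank $r$ lies in $\Sigma^{r-1}(G)$, for each $r$, then $\cd(N)=n-d$.
\item If $d\geq2$ and $0$ is in the convex hull of $S(G,N)\cap\Sigma^1(G)$, then $\cd(N)\leq n-2$.
\end{enumerate}
\end{cor}
\begin{proof}
Twisting $\nov{\Z[G]}{\chi}$ by the orientation character gives an isomorphic module. So duality gives $\Sigma_{m+1}^*(G)=\Sigma^m(G)$, up to a global sign that depends on conventions and does not affect the hypotheses. Also $\Sigma^0(G)$ contains all non-zero characters. Now use Corollary~\ref{D}(2) for (1), and Lemma~\ref{lem:hull} and Theorem~\ref{C}(1) with $k=2$ for (2).
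\end{proof}

In \cite[Corollary F]{Fis25} the hypothesis is that $N$ is of type $\FP_{d-1}$, which means that all of $S(G,N)$ lies in $\Sigma^{d-1}(G)$. Part (2) covers the fibred $3$-manifolds used in \cite[Example 4.17]{Fis25} to disprove the converse of Theorem~\ref{thm:Fisher}(2).

\section{What the \texorpdfstring{$\Sigma^*$}{Sigma*}-invariants can detect}\label{sec:examples}

\subsection{Groups with empty invariant}

For $G$ of type $\FP(\Q)$, define $\Sigma_1^*(G;\Q)$ using $\nov{\Q[G]}{\chi}$ and the degree $\cd_\Q(G)$.

\begin{lem}\label{lem:product}
Let $G=G_1\times\dots\times G_l$, where each $G_i$ is of type $\FP(\Q)$ and has $\Sigma_1^*(G_i;\Q)=\varnothing$. Then $\cd_\Q(G)=\sum_i\cd_\Q(G_i)$ and $\Sigma_1^*(G;\Q)=\varnothing$.
\end{lem}
\begin{proof}
Let $D_i\neq0$ be the top cohomology of $G_i$ with coefficients in $\Q[G_i]$. The top cohomology of the tensor product of the resolutions is $D=D_1\otimes_\Q\dots\otimes_\Q D_l\neq0$, which gives the first claim.

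Fix finite generating sets of the $D_i$, and generate $D$ by their tensor products. For a character $\chi=(\chi_1,\dots,\chi_l)\neq0$, let $D^+$ be the span of the elements $xg$, with $x$ a generator and $\chi(g)>0$. Define $D_i^+$ in the same way from $\chi_i$. By Lemma~\ref{lem:trunc} and iteration of the equation $x=xE$, we have $\chi\in\Sigma_1^*(G;\Q)$ if and only if $D^+=D$. The same applies to each $\chi_i\neq0$, while $D_i^+=0$ if $\chi_i=0$. So for every $i$ there is a non-zero linear functional $\lambda_i$ on $D_i$ that kills $D_i^+$. If $\chi(g)>0$, then $\chi_i(g_i)>0$ for some $i$. Hence the non-zero functional $\lambda_1\otimes\dots\otimes\lambda_l$ kills $D^+$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{E})]
Let $F$ be free of rank two, and let $\theta\colon F\to[F,F]$ be an injective homomorphism. The ascending HNN extension defined by $\theta$ has the form $K_0\rtimes\langle t\rangle$, where $K_0$ is a non-trivial perfect group and an ascending union of copies of $F$. Let $H$ be the amalgam of two copies of this group, with $t$ in one identified with $t^{-1}$ in the other. Its commutator subgroup $K=K_0*K_0$ is perfect and locally free, and $H/K\cong\Z$.

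Let $P$ be Higman's group, which is non-trivial and perfect and has a finite two-dimensional classifying space \cite{DV}. Put $H'=H*P$ and $K'=[H',H']$. Both $H$ and $H'$ have finite two-dimensional classifying spaces and Abelianisation $\Z$.

A torsion-free group of rational cohomological dimension at most one is free \cite{Dun}. Hence $K$, $K'$, $P$, $H$ and $H'$ all have rational cohomological dimension two. By Theorem~\ref{thm:main} with $d=1$, at least one of the two points of the character sphere of $H$ is outside $\Sigma_1^*(H;\Q)$. Swapping the two factors of the amalgam exchanges these points, so $\Sigma_1^*(H;\Q)=\varnothing$. The same argument applies to $H'$. Also $\Sigma_1^*(P;\Q)=\varnothing$, since $P$ is perfect.

Let $G=H^{k+1}\times(H')^{d-k-1}$. It is of type $\mathrm F$ and has Abelianisation $\Z^d$. By Lemma~\ref{lem:product}, $\cd(G)=\cd_\Q(G)=2d$ and $\Sigma_1^*(G;\Q)=\varnothing$. As $\nov{\Q[G]}{\chi}$ is a module over $\nov{\Z[G]}{\chi}$, Lemma~\ref{lem:base}(1) gives $\Sigma_1^*(G)=\varnothing$. Thus $\Sigma_m^*(G)=\varnothing$ for all $m\geq1$.

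We have $[G,G]=K^{k+1}\times(K')^{d-k-1}$. The group $K^{k+1}$ is the union of an ascending sequence of products of $k+1$ free groups, so a mapping telescope shows that $\cd(K^{k+1})\leq k+2$. Hence
\[
\cd([G,G])\leq k+2+2(d-k-1)=2d-k.
\]
On the other hand, $[G,G]$ contains the kernel of $H^{k+1}\times P^{d-k-1}\to\Z^{k+1}$. By Lemma~\ref{lem:product}, the domain has rational dimension $2d$ and empty invariant. By Theorem~\ref{thm:pointwise}(2), the kernel has rational dimension greater than $2d-(k+1)$. So $\cd([G,G])=2d-k$.
\end{proof}

\subsection{Sharpness of the sufficient condition}

\begin{prop}\label{prop:sharp}
Let $0\leq j<k\leq d$, let $u_0,\dots,u_j\in\Z^d$ be linearly independent, and put
\[
\Omega=\{\chi\in S:\chi(u_0)\geq0,\ \chi(u_1)=\dots=\chi(u_j)=0\}.
\]
There is a group $G$ of type $\mathrm F$ and an epimorphism $\phi\colon G\to\Z^d$ such that $S\subseteq\Sigma_{k-j-1}^*(G)$ and $S\smallsetminus\Omega\subseteq\Sigma_k^*(G)$, but $\cd(\ker\phi)>\cd(G)-k$.
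\end{prop}
\begin{proof}
Let $B=\langle a,t\mid tat^{-1}=a^2\rangle$ and $n=k+d+1$. Put $G'=B\times\Z^j\times\Z^d$ and $G=G'*\Z^n$. Then $\cd(G')=j+d+2=n-(k-j-1)$ and $\cd(G)=n$. Let $\phi$ kill $a$ and $\Z^d$, send $t$ to $u_0$, send a basis of $\Z^j$ to $u_1,\dots,u_j$, and map $\Z^n$ onto $\Z^d$. The kernel contains $\Z[1/2]\times\Z^d$, which has cohomological dimension $d+2>n-k$.

Let $\chi\in S$ and $L=\nov{\Z[G]}{\chi}$. A subgroup with a central element $z$ such that $\chi(z)\neq0$ has zero cohomology with coefficients in $L$, since $z-1$ is a unit. So $\Ho^i(G;L)\cong\Ho^i(G';L)$ for $i\geq2$, which gives $S\subseteq\Sigma_{k-j-1}^*(G)$. For the same reason $\Ho^*(G';L)=0$ if $\chi(u_i)\neq0$ for some $i\geq1$. If $\chi(u_0)<0$, then $t-1$ and the Fox derivative $t-1-a$ of the relator of $B$ are units of $L$. Hence $\Ho^*(B;L)=0$, and again $\Ho^*(G';L)=0$. This gives $S\smallsetminus\Omega\subseteq\Sigma_k^*(G)$.
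\end{proof}

Say that compact subsets $W_1\supseteq\dots\supseteq W_k$ of $S$ \emph{force a drop by $k$} if $\cd(\ker\phi)\leq\cd(G)-k$ for every group $G$ of type $\FP$ and epimorphism $\phi\colon G\to\Z^d$ with $W_m\subseteq\Sigma_m^*(G)$ for $1\leq m\leq k$.

\begin{cor}\label{cor:optimal}
For any $d$, the set $W_1$ forces a drop by one if and only if $0$ is in its convex hull. For $d=2$, the sets $W_1\supseteq W_2$ force a drop by two if and only if $W_1=S$ and $0$ is in the convex hull of $W_2$.
\end{cor}
\begin{proof}
The conditions are sufficient by Theorem~\ref{C}(1), Lemma~\ref{lem:hull} and the openness of $\Sigma_m^*(G)$. Conversely, if the sets force a drop by $k$, then $W_{k-j}$ meets every set $\Omega$ as in Proposition~\ref{prop:sharp}. For $j=0$, this says that no integral vector $u_0$ is negative on all of $W_k$. By compactness, $0$ is in the convex hull of $W_k$. For $d=k=2$ and $j=1$, it says that $W_1$ contains every rational point of $S$, so $W_1=S$.
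\end{proof}

\subsection{Groups of dimension two}

For a Laurent polynomial $f=\sum_qc_qq\in\Z[x^{\pm1},y^{\pm1}]$ with $f(1,1)=1$, let $r_f(a)=\prod_qqa^{c_q}q^{-1}$, the product being taken in any order. Given such polynomials $f_1,\dots,f_s$, put
\[
G=G(f_1,\dots,f_s)=\langle x,y,a_1,\dots,a_s\mid[x,y],\ r_{f_1}(a_1),\dots,r_{f_s}(a_s)\rangle.
\]
Then $G=[G,G]\rtimes\Z^2$, where $\Z^2=\langle x,y\rangle$. Call $\chi\neq0$ \emph{good} for $f$ if its minimum on the support of $f$ is attained at a single monomial, and this monomial has coefficient $\pm1$.

\begin{lem}\label{lem:good}
Suppose that each $f_i$ has a good character. Then the presentation complex of $G$ is aspherical, and $\chi\in\Sigma_1^*(G)$ if and only if $\chi$ is good for every $f_i$.
\end{lem}
\begin{proof}
The top coboundary map of the presentation complex is the matrix of Fox derivatives. The row of $[x,y]$ is $(1-y,x-1,0,\dots,0)$ and contains a unit of $\nov{\Z[G]}{\chi}$. The block $(\partial r_{f_i}/\partial a_l)$ is diagonal. If $\chi$ is good for $f_i$, then the $\chi$-lowest part of the $i$th diagonal entry is plus or minus a group element, so this entry is a unit. Thus the matrix is right invertible over $\nov{\Z[G]}{\chi}$ if $\chi$ is good for all $f_i$.

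Conversely, suppose that it is right invertible, and map it to $\nov{\Z[\Z^2]}{\chi}$. There the row of $r_{f_i}$ has $f_i$ as its only non-zero entry, so $f_i$ is a unit. Its $\chi$-lowest part is then a unit of $\Z[\Z^2]$, which means that $\chi$ is good for $f_i$.

For $s=1$, right invertibility for one $\chi$ makes the second boundary map of the universal cover injective, so the complex is aspherical. For $s>1$, the complex is obtained by gluing such complexes along a torus that is a retract of each, so it is aspherical too.
\end{proof}

\begin{ex}\label{ex:hexagon}
Let $f=x+y+x^{-1}y^{-1}+2xy-2x^{-1}-2y^{-1}$ and $G=G(f)$. The characters with $(\chi(x),\chi(y))=(-2,1)$, $(1,-2)$ and $(1,1)$ are good and sum to zero. By Corollary~\ref{D}(1), $[G,G]$ is free. However, inversion preserves the support of $f$ and exchanges the coefficients $1$ with the coefficients $\pm2$. So $\chi$ and $-\chi$ are never both good. By Theorem~\ref{thm:Fisher}(1), $G$ is not free-by-cyclic.
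\end{ex}

\begin{ex}
Let $f_1,\dots,f_4$ be the four polynomials $3-x^{\epsilon}-y^{\eta}$ with $\epsilon,\eta\in\{\pm1\}$, and let $G=G(f_1,\dots,f_4)$. The characters $\pm(\epsilon,-\eta)$ are good for $3-x^\epsilon-y^\eta$, so each $G(f_i)$ has free commutator subgroup. The group $[G,G]$ is the free product of these four subgroups, so it is free. On the other hand, no character with $\epsilon\chi(x)\geq0$ and $\eta\chi(y)\geq0$ is good for $3-x^\epsilon-y^\eta$. Hence $\Sigma_1^*(G)=\varnothing$. Thus, already in dimension two, the commutator subgroup can drop in dimension although the top Novikov cohomology is non-zero at every character.
\end{ex}

\end{document}
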